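\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\ground{\mathsf{E}}
\newcommand\rows{\mathsf{R}}
\newcommand\M{\mathcal{M}}
\newcommand\ssimplex{\triangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{Complete Cells in Patchworked Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C40, 52C35, 52B11}

\begin{document}

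\begin{abstract}
McMullen asked how many points in general position in $\RR^d$ can always be sent to the vertices of a polytope by a projective transformation, and Larman conjectured that the answer is $2d+1$.
The best published upper bound uses oriented matroids patchworked from the staircase triangulation of a product of two simplices.
We prove that gluing many blocks along a staircase never attains the conjectured value, whatever the blocks are: a uniform oriented matroid of rank $d+1$ whose chirotope factors along a chain of $m$ subsets has a complete cell if it has at most $2d+m/18$ elements.
In contrast, we show that the analogue of Larman's conjecture for lopsided sets is true.
McMullen's problem itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu(d)$ be the largest $n$ such that any $n$ points in general position in $\RR^d$ can be mapped onto the vertices of a convex polytope by a projective transformation that sends none of them to infinity.
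The determination of $\nu(d)$ is known as \emph{McMullen's problem}.
Dually, it asks how many hyperplanes in general position in $\RR\mathrm{P}^d$ force a \emph{complete cell}, that is, a cell with a facet on every hyperplane.
In this form the question makes sense for all uniform oriented matroids of rank $d+1$.

In 1972, Larman \cite{Larman} proved that $\nu(d)\ge 2d+1$ for $d\geq2$ and conjectured equality, which he verified for $d=2,3$.
Cordovil and da Silva \cite{CdS} extended the lower bound to oriented matroids, and Forge, Las Vergnas and Schuchert \cite{FLS} settled the case $d=4$.
After quadratic upper bounds by Larman and by Las Vergnas \cite{LV}, Ram\'irez Alfons\'in \cite{RA} proved
\begin{equation}\label{eq:RA}
\nu(d)<2d+\lceil (d+1)/2\rceil .
\end{equation}
His examples are \emph{Lawrence oriented matroids}, the unions of uniform oriented matroids of rank one \cite{LW}.
With the same class, Garc\'ia-Col\'in and Larman \cite{GL} showed that fewer than $2d$ points suffice to rule out all $2$-neighborly projective images.

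Celaya, Loho and Yuen \cite{CLY1} obtain a uniform oriented matroid from any triangulation of a product of two simplices together with a sign matrix, and in \cite{CLY2} they represent it by a variant of Viro's patchworking.
The staircase triangulation gives exactly the Lawrence oriented matroids.
This suggests a way towards Larman's conjecture: keep the staircase, but replace its single columns by large and well-chosen blocks, possibly non-realizable ones.
Our main theorem shows that this cannot succeed.

We call a subset of the ground set a \emph{cut} if the chirotope is the product of a function of the elements inside it and a function of the elements outside it (Definition~\ref{def:cut}).
Gluing $m+1$ blocks along a staircase produces a chain of $m$ cuts.

\begin{maintheorem}\label{thm:main}
Let $\M$ be a uniform oriented matroid of rank $d+1\geq 3$ on $n$ elements with a chain of $m$ cuts. If
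\[
n\le 2d+\frac{m}{18},
\]
then $\M$ has a complete cell.
\end{maintheorem}

Nothing is assumed about the sizes of the blocks or about their realizability.
In particular, an example on $2d+2$ elements, as predicted by Larman's conjecture, has no chain of $36$ cuts, however large $d$ is.
Staircases with blocks of bounded size cannot even prove $\nu(d)=(2+o(1))d$; see Corollary~\ref{cor:width}.
The examples behind \eqref{eq:RA} have $n-1$ cuts, so $18$ cannot be replaced by any number below $5$.

Our second result locates the obstruction.
The cells of a uniform oriented matroid on one side of a fixed element form a \emph{lopsided set} in the sense of Lawrence \cite{Lawrence}, and more precisely a \emph{maximum class}; see \cite{GW}.
For maximum classes, the question has exactly the answer that Larman predicted.

\begin{maintheorem}\label{thm:lopsided}
Let $d\geq1$. If $d\le n\le 2d$, then every maximum class of dimension $d$ in $\{+,-\}^n$ contains a sign vector together with all of its $n$ neighbors. For $n=2d+1$, there is a maximum class of dimension $d$ in which every sign vector has a neighbor outside the class.
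\end{maintheorem}

One element of the oriented matroid is used to select a side, so the threshold $2d$ here corresponds to $2d+1$ elements.
Hence Larman's conjecture cannot be disproved by an argument that uses only the maximum class property.

Theorem~\ref{thm:main} falls short of deciding the conjecture, and it does not change the general bounds on $\nu(d)$, because an oriented matroid need not have a long chain of cuts.
It shows that the conjectured threshold is wrong, by an unbounded amount, for oriented matroids that do.

The proof reads a cocircuit from left to right.
At a cut, all that has to be remembered is an integer and a sign.
For Lawrence oriented matroids, this is close to the \emph{travels} of \cite{RA}.
The new ingredient is a local argument which gains one element over Larman's bound inside an arbitrary block.

The paper is organized as follows.
Section~\ref{sec:background} contains the background.
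Section~\ref{sec:cuts} introduces cuts, relates them to patchworking, and outlines the proof.
Sections~\ref{sec:states} and~\ref{sec:cert} develop its two ingredients, \emph{states} and \emph{certificates}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:lopsided}, independently, in Section~\ref{sec:lopsided}.

\section{Background}\label{sec:background}

The ground set $\ground$ has $n$ elements and is identified with $[n]=\{1,\dots,n\}$.
Sign vectors are ordered componentwise, with $0<+$ and $0<-$.
If $X\le Y$, we say that $Y$ \emph{lies above} $X$.
We write $(X,Y)$ for the concatenation of sign vectors on disjoint sets.

\subsection{Oriented Matroids}

Our reference is \cite{BLSWZ}.
Throughout, $\M$ is a uniform oriented matroid of rank $d+1$ on $\ground$ with chirotope $\chi$.
For a set $B$ of size $d+1$, we write $\chi(B)$ for the value of $\chi$ on $B$ listed in increasing order.
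We use the following standard facts.

\begin{enumerate}
\item[(O1)] Each $d$-set $Z$ is the zero set of exactly two cocircuits, namely
\[
e\mapsto\pm(-1)^{|\{z\in Z\,:\,z>e\}|}\,\chi(Z\cup e)\qquad(e\notin Z),
\]
and all cocircuits arise in this way. Every sign vector above a cocircuit is a covector.
\item[(O2)] Let $Z$ and $A$ be disjoint, with $|Z|\le d$ and $|Z\cup A|\ge d+1$. The minor $(\M/Z)|_A$ is uniform of rank $d+1-|Z|$. Its cocircuits are the restrictions to $A$ of those cocircuits of $\M$ whose zero set lies between $Z$ and $Z\cup A$.
\item[(O3)] If cocircuits $Y_1\ne-Y_2$ have opposite non-zero signs at $g$, then there is a cocircuit $Y$ with $Y_g=0$ each of whose non-zero entries agrees with $Y_1$ or $Y_2$.
\item[(O4)] In rank two, every tope lies above exactly two cocircuits.
\end{enumerate}

\subsection{Complete Cells}

A \emph{complete cell} is a tope which remains a tope after changing any one of its signs.
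If $\M$ is the oriented matroid of a point set in general position in $\RR^d$, then its topes correspond to the permissible projective transformations, and its complete cells to those whose image is in convex position; see \cite{CdS}.
The following criterion is immediate from (O1).

\begin{lemma}\label{lem:criterion}
Let $T\in\{+,-\}^\ground$. If, for every $e\in\ground$, the vector $T$ lies above a cocircuit that vanishes at $e$, then $T$ is a complete cell.\qed
\end{lemma}

\begin{theorem}[Larman \cite{Larman}, Cordovil--da Silva \cite{CdS}]\label{thm:larman}
If $d\ge2$ and $n\le 2d+1$, then $\M$ has a complete cell.
\end{theorem}

\subsection{Oriented Matroids from Triangulations}

Let $\rows=[d+1]$.
The simplices of a triangulation of $\ssimplex_{d}\times\ssimplex_{n-1}$ are identified with forests in the complete bipartite graph on $\rows\sqcup\ground$.
Two matchings on the same nodes which are both simplices of the triangulation coincide \cite[Proposition~7.2]{AB}.
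For each $(d+1)$-set $B\subseteq\ground$, the triangulation contains exactly one perfect matching $M_B$ between $\rows$ and $B$.
We view $M_B$ as a permutation.

\begin{theorem}[{\cite[Theorem~A]{CLY1}}]\label{thm:CLY}
For every sign matrix $A\in\{+,-\}^{\rows\times\ground}$, the map
\[
B\mapsto\sign(M_B)\prod_{(i,e)\in M_B}A_{i,e}
\]
is the chirotope of a uniform oriented matroid.
\end{theorem}

Following \cite{CLY2}, we call these oriented matroids \emph{patchworked}.
For the staircase triangulation, every $M_B$ preserves the order, and one obtains the Lawrence oriented matroids.

\section{Cuts of Oriented Matroids}\label{sec:cuts}

\subsection{Cuts from Staircases}

\begin{definition}\label{def:cut}
A non-empty proper subset $S\subset\ground$ is a \emph{cut} of $\M$ if there are functions $f$ and $g$ with values in $\{+,-\}$ such that
\[
\chi(B)=f(B\cap S)\,g(B\setminus S)
\]
for all $(d+1)$-sets $B$. Here $\ground$ is ordered so that $S$ comes first.
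\end{definition}

Reordering $S$ or $\ground\setminus S$ only changes $f$ or $g$, so the definition does not depend on the order chosen.
Given a chain of cuts, we order $\ground$ so that all of them are initial segments $[j]$, and we call the integer $j$ a cut as well.
Reversing the order of $\ground$ multiplies all values $\chi(B)$ by one sign, so it turns a cut $j$ into a cut $n-j$.

To produce cuts, divide $\ground$ into $m+1$ consecutive blocks, and let $b(e)$ be the number of the block containing $e$.
The heights $h(i,e)=i\cdot b(e)$ induce a regular subdivision of $\ssimplex_{d}\times\ssimplex_{n-1}$, whose cells are the upper faces of the lifted polytope.
We call it a \emph{block staircase}.

\begin{proposition}\label{prop:staircase}
If a triangulation, regular or not, refines a block staircase with $m+1$ blocks, then for every sign matrix the patchworked oriented matroid has a chain of $m$ cuts.
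\end{proposition}

\begin{proof}
Let $[j]$ be a union of blocks.
The matching $M_B$ lies in a cell of the block staircase, so it has maximal $h$-weight among the perfect matchings between $\rows$ and $B$.
By the rearrangement inequality, it matches $B\cap[j]$ with the first $|B\cap[j]|$ rows and $B\setminus[j]$ with the remaining rows.
A matching of the triangulation is determined by its nodes.
Hence these two parts of $M_B$ depend only on $B\cap[j]$ and on $B\setminus[j]$, respectively, and the formula of Theorem~\ref{thm:CLY} factors.
\end{proof}

\begin{example}\label{ex:real}
The blocks need not be patchworked themselves.
Take a generic real $(d+1)\times n$ matrix $(a_{i,e})$, and multiply each entry by $t^{\,i\cdot b(e)}$.
By Laplace expansion, the leading term in $t$ of a maximal minor is a product of minors of $(a_{i,e})$, one for each block, on consecutive sets of rows.
For large $t$, the oriented matroid of the new matrix therefore has a cut between any two consecutive blocks.
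\end{example}

\begin{corollary}\label{cor:width}
Let $d\geq2$, and let $\M$ be as in Proposition~\ref{prop:staircase} or Example~\ref{ex:real}, with all blocks of size at most $w$. If $n\le\bigl(2+\frac1{9w}\bigr)d-1$, then $\M$ has a complete cell.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:larman}, we may assume that $n\ge 2d$. Then $m\ge 2d/w-1$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Overview of the Proof of Theorem~\ref{thm:main}}

Write $n=2d+k$.
If $k=0$, there are two cocircuits with complementary supports, and together they define a complete cell.
If $k>0$, any two cocircuits have at least $k$ common elements in their supports.
These elements have to be avoided by further cocircuits, all of whose signs must be compatible.

We construct the cell from left to right.
At a cut $j$, we keep one initial piece of a cocircuit with $b$ non-zero entries and, for each $e\le j$, one with $a$ non-zero entries that vanishes at $e$.
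The \emph{score} is $a+b-j$, and the construction can be completed once the score reaches $k$.
By dividing a block between the two kinds of pieces, we can adjust the difference $b-a$ without changing the score.
The key point is that the next block raises the score by one when $b-a$ is as small as parity allows.
This follows by inspecting the four sign patterns on a suitable pair of its elements.

\section{States and Steps}\label{sec:states}

\subsection{Heads and Tails}

Fix a cut $j$, with functions $f,g$ as in Definition~\ref{def:cut}.
The \emph{head} of a cocircuit is its restriction to $[j]$, and its \emph{tail} is its restriction to $\ground\setminus[j]$.
If the head has $a$ non-zero entries, then the tail has $n-d-a$, and we say that both have \emph{level} $a$.
An integer $a$ is a \emph{proper level} at $j$ if
\[
1\le a\le n-d-1\qquad\text{and}\qquad 0\le j-a\le d .
\]
The proper levels form an interval.
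At a proper level, heads and tails are non-zero.
Moreover, every $a$-subset of $[j]$ is the support of a head, and every $(n-d-a)$-subset of $\ground\setminus[j]$ is the support of a tail.

\begin{lemma}\label{lem:splice}
To every head and every tail of proper level $a$, one can assign a \emph{state} $(a,\eta)$ with $\eta\in\{+,-\}$, such that the following hold.
\begin{enumerate}
\item Each support carries exactly two heads, respectively two tails. They are negatives of each other, and their states are different.
\item A head and a tail form a cocircuit if and only if they have the same state.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=Z'\cup Z''$ be a $d$-set with $Z'=Z\cap[j]$ and $Z''=Z\setminus[j]$.
Define sign vectors $L_{Z'}$ on $[j]$ and $R_{Z''}$ on $\ground\setminus[j]$, with zero sets $Z'$ and $Z''$, by
\begin{align*}
L_{Z'}(e)&=(-1)^{|\{z\in Z'\,:\,z>e\}|}\,f(Z'\cup e)\,f(Z'),\\
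R_{Z''}(e)&=(-1)^{|\{z\in Z''\,:\,z<e\}|}\,g(Z''\cup e)\,g(Z'').
\end{align*}
Multiplying the formula in (O1) by the constant $(-1)^{|Z''|}f(Z')g(Z'')$ shows that the cocircuits with zero set $Z$ are $\pm(L_{Z'},R_{Z''})$.
Give $\eta L_{Z'}$ and $\eta R_{Z''}$ the state $(a,\eta)$.
\end{proof}

For a state $p=(a,\eta)$, we write $|p|=a$ and $-p=(a,-\eta)$.

\begin{example}
In the alternating oriented matroid, the cocircuits are the sign patterns of the polynomials of degree $d$ with $d$ distinct roots in $[n]$.
Every $j$ is a cut, with $f=g=+$.
The state records the number of non-roots in $[j]$ and the sign of the polynomial at $j+\frac12$.
\end{example}

\begin{lemma}\label{lem:shorten}
Let $a'<a$ be proper levels at $j$.
\begin{enumerate}
\item Every head of level $a$ lies above heads in both states of level $a'$.
\item Every tail of level $a'$ lies above tails in both states of level $a$.
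\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the order of $\ground$ exchanges the two statements, so we prove (1).
By induction, we may assume that $a'=a-1$.
Let $X$ be a head of level $a$ with zero set $Z'$.
Since $a-1$ is proper, we can choose $Z''\subset\ground\setminus[j]$ of size $d-1-|Z'|$ and a further element $x>j$.
The minor $(\M/(Z'\cup Z''))|_{\supp(X)\cup x}$ is uniform of rank two.
Omitting the zeros of $X$ from the notation, it has the cocircuit $(X,0)$, and hence the topes $(X,+)$ and $(X,-)$.
By (O4), these lie above further cocircuits $(X_+,+)$ and $(X_-,-)$, where $X_\pm$ arises from $X$ by setting one entry to zero.

By (O2), both extend to cocircuits of $\M$ whose tails have zero set $Z''$.
These two tails differ at $x$, so they have different states.
Hence $X_+$ and $X_-$ have different states of level $a-1$.
\end{proof}

\begin{lemma}\label{lem:lengthen}
Let $a$ and $a+1$ be proper levels at $j$. If $T\in\{+,-\}^{[j]}$ lies above heads in both states of level $a$, then it lies above a head of level $a+1$.
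\end{lemma}

\begin{proof}
Let $X_1,X_2\le T$ be heads in the states $p$ and $-p$ of level $a$.
Let $R$ be a tail in state $p$, with zero set $Z''$, and choose $x\in\supp(R)$.
Then $(X_1,R_x)$ and $(X_2,-R_x)$ are cocircuits of $(\M/Z'')|_{[j]\cup x}$.
They are not opposite, because $X_1$ and $X_2$ are non-zero and lie below $T$.
Eliminating $x$ by (O3) gives a cocircuit $(X,0)$ of this minor with $X\le T$.
All cocircuits of the minor have $a+1$ non-zero entries, so $X$ is a head of level $a+1$ by (O2).
\end{proof}

\subsection{Steps across a Block}

Now fix two cuts $j<j'$, and put $I=[j']\setminus[j]$ and $w=|I|$.
A \emph{step} from a state $p$ at $j$ to a state $p'$ at $j'$ is the restriction to $I$ of a cocircuit which has these two states.
Its \emph{size} is the size of its support, which equals $|p'|-|p|$.
We allow steps of size zero.

\begin{lemma}\label{lem:steps}
Let $p$ be a state at $j$.
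\begin{enumerate}
\item Let $S$ be a step from $p$ to $p'$. If $X$ is a head in state $p$, then $(X,S)$ is a head in state $p'$. If $R$ is a tail in state $p'$, then $(S,R)$ is a tail in state $p$.
\item Let $A\subseteq I$ be such that $|p|+|A|$ is proper at $j'$. Then there is exactly one step from $p$ with support $A$, and its final state is unique. The step from $-p$ with support $A$ is its negative.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $(X_0,S,R_0)$ be a cocircuit with states $p$ and $p'$.
By Lemma~\ref{lem:splice}, both $(X,S,R_0)$ and $(X_0,S,R)$ are cocircuits.
The state of the first at $j'$ is that of $R_0$, and the state of the second at $j$ is that of $X_0$.

For (2), fix a head $X$ in state $p$.
There are exactly two heads at $j'$ with support $\supp(X)\cup A$.
They are opposite, and they restrict to $X$ and $-X$.
Together with (1), this gives all the assertions.
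\end{proof}

We call a state $p$ at $j$ \emph{interior} for the block $I$ if
\[
|p|\ge2,\qquad j'-|p|\le d,\qquad |p|+w\le n-d-1 .
\]
Then the levels $|p|,\dots,|p|+w$ are proper at $j'$, so every subset of $I$ supports a step from $p$.

\begin{lemma}\label{lem:compare}
Let $p$ and $q$ be interior states.
\begin{enumerate}
\item Every step from $p$ lies above steps from $p$ of all smaller sizes.
\item If $|p|=|q|+1$, then every step from $q$ of size $b\ge1$ lies above a step from $p$ of size $b-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $S\neq0$ be a step from $p$, and let $X$ be a head in state $p$.
By Lemma~\ref{lem:shorten}, the head $(X,S)$ lies above two heads in different states, each obtained by setting one entry to zero.
Suppose that they are $(X_1,S)$ and $(X_2,S)$.
Then $X_1$ and $X_2$ are heads of the proper level $|p|-1$.
Since $S\ne0$, Lemma~\ref{lem:steps}(2) shows that they have the same state.
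But then $(X_1,S)$ and $(X_2,S)$ have the same state, a contradiction.
So one of the two heads is $(X,S')$, where $S'\le S$ is a step from $p$ whose size is smaller by one.
Now use induction.

For (2), let $S$ be a step of size $b$ from $q$ to $q'$, and let $R$ be a tail in state $q'$.
Then $(S,R)$ is a tail in state $q$.
By Lemma~\ref{lem:shorten}, it lies above a tail $(S',R')$ in state $p$, obtained by setting one entry to zero.
Thus $S'\le S$ is a step from $p$ of size $b-1$ or $b$, and (1) finishes the proof.
\end{proof}

Two sign vectors in $\{+,-\}^I$ are attached to an interior state $p$.
The first is the step $V_p$ from $p$ with support $I$.
The second is the vector $U_p$ whose entry at each $e\in I$ is \emph{opposite} to that of the step from $p$ with support $\{e\}$.
Thus a vector $U\in\{+,-\}^I$ lies above the step from $p$ with support $\{e\}$ exactly when it differs from $U_p$ at $e$.
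Note that $U_{-p}=-U_p$ and $V_{-p}=-V_p$.

\begin{corollary}\label{cor:UV}
Let $w\geq2$, and let $p$ and $q$ be interior states.
\begin{enumerate}
\item The vector $U_p$ lies above no non-zero step from $p$. In particular, $U_p\ne V_p$.
\item If $|p|=|q|+1$, then both $V_q$ and $-V_q$ lie above a step from $p$ of size $w-1$.
\item If $|p|=|q|+1$, then neither $U_p$ nor $-U_p$ lies above a step from $q$ of size two.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:compare}(1).
Part (2) is Lemma~\ref{lem:compare}(2) applied to $q$ and to $-q$.
For (3), a step from $q$ of size two lies above a step of size one from $p$, and also above one from $-p$.
Now apply (1) to $p$ and to $-p$.
\end{proof}

\section{Certificates}\label{sec:cert}

\subsection{Certificates and Their Scores}

\begin{definition}
Let $j$ be a cut, let $a<b$ be proper levels, and let $T\in\{+,-\}^{[j]}$.
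We call $T$ a \emph{certificate} with levels $(a,b)$ if
\begin{enumerate}
\item $T$ lies above a head of level $b$, and
\item for each $e\in[j]$, it lies above a head of level $a$ that vanishes at $e$.
\end{enumerate}
The certificate is \emph{coherent} if the heads in (2) can all be chosen in one state $q$.
If $p$ is the state of the head in (1), we then say that $T$ has the \emph{states} $(q,p)$.
We also admit coherent certificates with $a=b$, provided that $q=p$.
The \emph{gap} of a certificate is $b-a$, and its \emph{score} is $a+b-j$.
\end{definition}

By Lemma~\ref{lem:shorten}, a head of proper level greater than $a$ that vanishes at $e$ can be replaced by one of level $a$, in either state, that still vanishes at $e$.
We refer to this as \emph{shortening}.

\begin{lemma}\label{lem:finish}
Let $n=2d+k$. If there is a coherent certificate of score at least $k$, then $\M$ has a complete cell.
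\end{lemma}

\begin{proof}
Let $T$ be such a certificate at $j$, with states $(q,p)$.
The support sizes of a tail in state $q$ and a tail in state $p$ add up to
\[
2(n-d)-|q|-|p|\le 2(n-d)-j-k=n-j .
\]
So we can choose such tails with disjoint supports, and a vector $U\in\{+,-\}^{\ground\setminus[j]}$ above both.
For $e\le j$, the vector $(T,U)$ lies above a cocircuit in state $q$ whose head vanishes at $e$.
For $e>j$, one of the two tails vanishes at $e$, and $T$ lies above a head in the same state.
Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $j<j'$ be cuts, and let $T$ be a certificate at $j$ with levels $a<b$ whose states are interior for the block $[j']\setminus[j]$. Then there is a coherent certificate at $j'$ with levels $(a,\,b+j'-j)$. In particular, it has the same score.
\end{lemma}

\begin{proof}
Let $X\le T$ be a head of level $b$, in state $p$.
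We show that $(T,V_p)$ is the required certificate.
It lies above the head $(X,V_p)$ of level $b+j'-j$.

The two states $\pm q$ of level $a$ satisfy $U_q\neq U_{-q}$, so we may name them such that $V_p\ne U_{-q}$.
Then $V_p$ lies above a step from $-q$ of size one.
Let $q'$ be the final state of the zero step from $q$.
For each $e\le j'$, we find a head in state $q'$ below $(T,V_p)$ that vanishes at $e$.

If $e\le j$, take a head of level $a$ below $T$ that vanishes at $e$.
If its state is $q$, append the zero step.
If its state is $-q$, append the step of size one and shorten.
If $e>j$, append the zero step to $X$ and shorten.
\end{proof}

\subsection{Closing the Gap}

\begin{definition}
Let $j$ be a cut, let $\varphi\ge0$ be an integer, and put $i=\lfloor (j+\varphi)/2\rfloor$.
We say that $j$ is \emph{primed with score $\varphi$} if one of the following holds at $j$.
\begin{enumerate}
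\item[(P1)] $j+\varphi$ is odd, and there is a coherent certificate with levels $(i,i+1)$.
\item[(P2)] $j+\varphi$ is even, and there are two coherent certificates, one with levels $(i,i)$ and one with levels $(i-1,i+1)$.
\item[(P3)] $j+\varphi$ is even, and there is a certificate with levels $(i,i+1)$.
\end{enumerate}
\end{definition}

The certificates in (P1) and (P2) have score $\varphi$.
The one in (P3) already has score $\varphi+1$, but it need not be coherent.

\begin{lemma}\label{lem:steer}
Let $j'$ be a cut, let $\varphi\geq0$, and suppose that $i-1$ and $i+1$ are proper at $j'$, where $i=\lfloor(j'+\varphi)/2\rfloor$. Then $j'$ is primed with score $\varphi$ in each of the following cases:
\begin{enumerate}
\item $\varphi=0$;
\item at some cut $j<j'$, there is a coherent certificate of score $\varphi$ whose gap $\gamma$ satisfies $1\le\gamma\le j'-j+1$.
\end{enumerate}
\end{lemma}

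\begin{proof}
In case (1), partition $[j']$ into sets $A$ and $B$ of sizes $(i,i+1)$, $(i,i)$ or $(i-1,i+1)$, according to the parity of $j'$.
Let $T$ be composed of a head with support $A$ and a head with support $B$, chosen in the same state if $|A|=|B|$.
Every element is a zero of one of the two heads.
After shortening, we obtain (P1) or (P2).

In case (2), let $T$ be the certificate, with states $(q,p)$, and put $w=j'-j$.
Consider a partition $[j']\setminus[j]=A\sqcup B$.
The levels $|q|+|A|$ and $|p|+|B|$ have sum $j'+\varphi$ and difference $\gamma+w-2|A|$.
We have $\gamma-w\le1$ and $\gamma+w\ge2$.
Hence the difference can be made equal to $1$ if $j'+\varphi$ is odd, and to either of $0$ and $2$ if it is even.

For such a partition, let $U$ be composed of the step from $q$ with support $A$ and the step from $p$ with support $B$.
Let $q'$ and $p'$ be their final states.
Then $(T,U)$ lies above a head in state $p'$ that vanishes on $A$.
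For each $e\in[j]\cup B$, it also lies above a head in state $q'$ that vanishes at $e$.

If the difference is positive, shortening shows that $(T,U)$ is a coherent certificate with states $(q',p')$.
The same holds if the difference is zero and $q'=p'$.
This gives (P1) or (P2), unless the difference zero leads to $q'=-p'$.
In that case, $(T,U)$ lies above a head of level $i+1$ by Lemma~\ref{lem:lengthen}, and we have (P3).
\end{proof}

\subsection{Raising the Score}

We now come to the central statement.

\begin{proposition}\label{prop:gain}
Let $j_0<j_1<j_2$ be cuts with $j_1-j_0\ge3$, and suppose that $j_0$ is primed with score $\varphi$. Put $i=\lfloor(j_0+\varphi)/2\rfloor$, and assume that
\begin{equation}\label{eq:range}
i\ge3,\qquad j_2-(i-1)\le d,\qquad (i+1)+(j_2-j_0)\le n-d-1 .
\end{equation}
Then at $j_2$ there is a coherent certificate of score $\varphi+1$ whose gap lies between $1$ and $j_2-j_0+1$.
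\end{proposition}

\begin{proof}
By \eqref{eq:range}, all states used below are interior for the block that follows them.
In case (P3), we apply Lemma~\ref{lem:clean} to the cuts $j_0<j_2$ and are done.

For the other two cases, put $I=[j_1]\setminus[j_0]$ and $w=|I|\ge3$.
We construct a certificate at $j_1$ with levels $(i+2,i+w)$ in case (P1), and with levels $(i+1,i+w)$ in case (P2).
Either has score $\varphi+1$ and gap between $1$ and $w-1$.
Lemma~\ref{lem:clean}, applied to $j_1<j_2$, then completes the proof.

\smallskip
\emph{Case} (P1).
Let $T$ be the certificate, with states $(q,p)$ of levels $(i,i+1)$.
We claim that some $U\in\{+,-\}^I$ has the following three properties:
\begin{enumerate}
\item[(a)] $U$ lies above a step from $p$ of size $w-1$;
\item[(b)] $U$ lies above a step from $q$ of size two;
\item[(c)] $U$ differs from $U_p$ in at least two entries.
\end{enumerate}
Suppose that this is known.
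By (a), the vector $(T,U)$ lies above a head of level $i+w$.
For $e\le j_0$, property (b) gives a head of level $i+2$ below $(T,U)$ that vanishes at $e$.
For $e\in I$, property (c) gives a step from $p$ of size one that lies below $U$ and vanishes at $e$, and hence again such a head.
So $(T,U)$ is the required certificate.

To prove the claim, put $V=V_q$.
It satisfies (a) by Corollary~\ref{cor:UV}(2), and (b) by Lemma~\ref{lem:compare}(1).
By Corollary~\ref{cor:UV}(1), no vector satisfying (a) equals $U_p$.
So either $V$ satisfies (c), and we are done, or $V$ differs from $U_p$ at a single element $x$.

In the latter case, take a step from $p$ of size $w-1$ below $V$, and let $y$ be its zero.
Let $V'$ be obtained from $V$ by changing the sign at $y$.
Then $V'$ satisfies (a) as well, so $V'\ne U_p$, and therefore $y\ne x$.
Now $V'$ differs from $U_p$ exactly on $\{x,y\}$, and $-V$ differs from $U_p$ exactly on $I\setminus x$.
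Thus both $V'$ and $-V$ satisfy (c), and $-V$ satisfies (a) by Corollary~\ref{cor:UV}(2).

Choose $z\in I\setminus\{x,y\}$.
The four vectors
\[
U_p,\qquad -U_p,\qquad V',\qquad -V
\]
show all four sign patterns on $\{x,z\}$.
Hence one of them lies above the step from $q$ with support $\{x,z\}$.
By Corollary~\ref{cor:UV}(3), it is $V'$ or $-V$.
This vector satisfies (a), (b) and (c).

\smallskip
\emph{Case} (P2).
Let $T_0$ be the certificate with states $(s,s)$ of level $i$, and let $T$ be the certificate with states $(q,p)$ of levels $(i-1,i+1)$.

Suppose first that $V_s$ differs from $U_s$ in at least two entries.
Then $V_s$ lies above two steps from $s$ of size one, with different supports.
Hence, for every $e\le j_1$, the vector $(T_0,V_s)$ lies above a head of level $i+1$ that vanishes at $e$.
It also lies above a head of level $i+w$, so it is the required certificate.

Otherwise, by Corollary~\ref{cor:UV}(1), the vectors $V_s$ and $U_s$ differ at a single element $x$.
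Choose $z\in I\setminus x$.
The four vectors $\pm U_s$ and $\pm V_s$ show all four sign patterns on $\{x,z\}$.
So one of them, say $U$, lies above the step from $q$ with support $\{x,z\}$.
Since $|s|=|q|+1$, Corollary~\ref{cor:UV}(3) shows that $U=\pm V_s$.
Since $|p|=|s|+1$, Corollary~\ref{cor:UV}(2) shows that $U$ lies above a step from $p$ of size $w-1$.

Therefore $(T,U)$ lies above a head of level $i+w$.
For $e\le j_0$, append the step of size two to a head in state $q$ below $T$ that vanishes at $e$.
For $e\in I$, append the zero step to a head in state $p$ below $T$.
In both cases we get a head of level $i+1$ below $(T,U)$ that vanishes at $e$.
So $(T,U)$ is the required certificate.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Proposition~\ref{prop:gain} opens a gap about as large as the blocks it uses, and Lemma~\ref{lem:steer} needs a block of that length to close it again.
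It remains to arrange this when the cuts are unevenly spaced.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $n=2d+k$.
By Theorem~\ref{thm:larman}, we may assume that $k\ge2$, and by hypothesis $m\ge18k$.
At most $2(k+3)$ cuts lie outside the interval $[k+4,\,n-k-4]$.
So this interval contains cuts
\[
c_0<c_1<\dots<c_{16k-8}.
\]
For $t=0,\dots,2k-2$, call the index $t$ \emph{good} if
\[
c_{8t+4}-c_{8t}\le c_{8t+8}-c_{8t+4}.
\]
Reversing the order of $\ground$ preserves the interval and exchanges the two sides of these inequalities.
We may therefore assume that there are $k$ good indices $t_0<t_1<\dots<t_{k-1}$.

Fix $\varphi\in\{0,\dots,k-1\}$, let $t=t_\varphi$, and put
\[
j_0=c_{8t},\qquad j_1=c_{8t+3},\qquad j_2=c_{8t+4},\qquad \ell=j_2-j_0,\qquad i=\lfloor(j_0+\varphi)/2\rfloor .
\]
Then $j_1-j_0\ge3$.
Since $t$ is good, $j_0+2\ell\le c_{8t+8}\le 2d-4$.
We have $i\ge3$ because $j_0\ge k+4\ge6$, and furthermore
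\begin{align*}
j_2-(i-1)&\le\frac{j_0+2\ell+3}{2}\le d,\\
(i+1)+\ell&\le\frac{j_0+2\ell+\varphi}{2}+1\le d+k-1=n-d-1 .
\end{align*}
So \eqref{eq:range} holds.
As $j_0\ge k+4$, we also have $i+1\le j_0$.
Hence $i-1$ and $i+1$ are proper levels at $j_0$.

We show by induction on $\varphi$ that $j_0=c_{8t_\varphi}$ is primed with score $\varphi$.
For $\varphi=0$, this is Lemma~\ref{lem:steer}(1).
Suppose that it holds for $\varphi$.
Proposition~\ref{prop:gain} gives a coherent certificate at $j_2$ of score $\varphi+1$ whose gap lies between $1$ and $\ell+1$.
If $\varphi<k-1$, then
\[
c_{8t_{\varphi+1}}-j_2\ge c_{8t+8}-c_{8t+4}\ge\ell ,
\]
so Lemma~\ref{lem:steer}(2) shows that $c_{8t_{\varphi+1}}$ is primed with score $\varphi+1$.

For $\varphi=k-1$, Proposition~\ref{prop:gain} gives a coherent certificate of score $k$.
By Lemma~\ref{lem:finish}, $\M$ has a complete cell.
\end{proof}

\section{Lopsided Sets}\label{sec:lopsided}

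Let $\mathcal L\subseteq\{+,-\}^n$ and $A\subseteq[n]$.
We say that $\mathcal L$ \emph{shatters} $A$ if every sign pattern on $A$ is the restriction of a member of $\mathcal L$.
It \emph{contains an $A$-cube} if there is a sign pattern on $[n]\setminus A$ all of whose extensions lie in $\mathcal L$.
We call $\mathcal L$ a \emph{maximum class of dimension $d$} if it contains an $A$-cube whenever $|A|\le d$, and shatters no larger set.
Two sign vectors are \emph{neighbors} if they differ in exactly one entry.

Consider a uniform oriented matroid of rank $d+1$ on $[n+1]$.
Its topes with last entry $+$ form a maximum class of dimension $d$ on $[n]$.
Indeed, the cocircuits provide the cubes, and each circuit through $n+1$ excludes a pattern on $d+1$ elements.
A complete cell gives a member of this class all of whose neighbors belong to the class.

The example below is a discrete form of Tanaka's equation $dX=\operatorname{sgn}(X)\,dB$, whose solution can be reflected along any of its excursions; see \cite{RY}.

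\begin{proof}[Proof of Theorem~\ref{thm:lopsided}]
If $d\le n\le2d$, choose $d$-sets $A$ and $B$ that cover $[n]$.
An $A$-cube and a $B$-cube prescribe signs on disjoint sets, so they have a common member.
Each neighbor of this member lies in one of the two cubes.

For the construction, put $\operatorname{sgn}(x)=+1$ for $x\ge0$ and $\operatorname{sgn}(x)=-1$ for $x<0$.
A vector $T\in\{+1,-1\}^s$ and a starting point $x_0=x\in\ZZ$ define a walk by
\[
x_t=x_{t-1}+\operatorname{sgn}(x_{t-1})\,T_t\qquad(t=1,\dots,s).
\]
For $s+x$ odd, let $\mathcal L(s,x)$ be the set of all $T$ with $x_s<0$, and put $D(s,x)=(s-x-1)/2$.
We claim that $\mathcal L(s,x)$ contains an $A$-cube whenever $|A|\le D(s,x)$, and that it shatters no set of size greater than $D(s,x)$.
For $D(s,x)<0$, this means that $\mathcal L(s,x)$ is empty.

The claim is clear for $s=0$.
For $s\geq1$, write $D=D(s,x)$.
Fixing the first entry splits $\mathcal L(s,x)$ into
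\[
\mathcal L_-=\mathcal L(s-1,x-1)\qquad\text{and}\qquad\mathcal L_+=\mathcal L(s-1,x+1),
\]
whose parameters are $D$ and $D-1$, respectively.
Two walks that start at $x-1$ and $x+1$ and use the same vector never cross.
Indeed, their difference is even, it changes by at most two in each step, and it stays zero once it is zero.
Hence $\mathcal L_+\subseteq\mathcal L_-$.

Consequently, if $1\notin A$, then $\mathcal L(s,x)$ shatters $A$, or contains an $A$-cube, exactly when $\mathcal L_-$ does.
If $1\in A$, then it shatters $A$, or contains an $A$-cube, exactly when $\mathcal L_+$ does so for $A\setminus1$.
The claim follows by induction on $s$.

Thus $\mathcal L=\mathcal L(2d+1,0)$ is a maximum class of dimension $d$.
Given $T\in\mathcal L$, let $t$ be the last index with $x_{t-1}=0$.
The positions $x_t,\dots,x_{2d+1}$ are non-zero, so changing the sign of $T_t$ negates all of them.
The new walk ends at a positive position, and hence this neighbor of $T$ is not in $\mathcal L$.
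\end{proof}

\begin{remark}
The class $\mathcal L$ is also read from left to right, but the walk remembers only an integer.
At a cut of an oriented matroid, Lemma~\ref{lem:splice} attaches a sign to that integer, and Proposition~\ref{prop:gain} exploits the resulting antipodal pairs $\pm U_p$ and $\pm V_p$.
We do not know whether a similar argument applies without cuts, which would disprove Larman's conjecture in high dimensions.
This is already unclear for the oriented matroids patchworked from arbitrary triangulations of $\ssimplex_d\times\ssimplex_{n-1}$.
\end{remark}

\end{document}
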